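\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{topsep=4pt,itemsep=3pt,leftmargin=2.8em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\df}{def}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\D}{\mathcal D}

\title{\Large\bfseries Gallai's path decomposition conjecture\\[2pt]up to a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai's conjecture asks for at most $\ceil{n/2}$ paths that use each
edge of a connected $n$-vertex graph exactly once. Fan showed that this
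many paths suffice if edges may be reused without restriction. We prove
that every connected graph has at most $\ceil{n/2}$ paths that use each
edge exactly once, apart from the edges of a matching, which are used
twice. More generally, one may prescribe for each edge of this matching
whether it is used twice or not at all. The proof removes a matching and
a forest to make the degrees odd, and then restores them by a multigraph
form of Lov\'asz's construction. It is self-contained and gives a
polynomial-time algorithm.
\end{abstract}
\noindent\textbf{Keywords:} path decomposition; Gallai's conjecture;
path cover; matching; multigraph.

\section{Introduction}\label{sec:intro}
A \emph{graph} is finite and has no loops or parallel edges. A
\emph{multigraph} may have parallel edges. A family of paths in a
multigraph $G$ is a \emph{path cover} if each edge lies in at least one
of them, and a \emph{path decomposition} if each edge lies in exactly
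one. Write $\pn(G)$ for the smallest size of a path decomposition.
Gallai's conjecture, recorded by Lov\'asz~\cite{Lovasz}, states that
\[
 \pn(G)\le\ceil{n/2}
\]
for every connected graph $G$ on $n$ vertices.

We show that the conjectured number of paths is attained in every
connected graph, with overlaps confined to a matching.
\begin{theorem}\label{thm:main}
Every connected graph on $n$ vertices has a path cover of size at most
$\ceil{n/2}$ in which no edge lies in more than two paths, and the edges
lying in two paths form a matching.
\end{theorem}
The number of paths is best possible for every $n\ge2$, since $K_n$ has
$n(n-1)/2$ edges and a path covers at most $n-1$ of them.

Theorem~\ref{thm:main} is one case of the following statement. To
\emph{double} an edge is to replace it by two parallel edges.
\begin{theorem}\label{thm:strong}
Let $G$ be a connected graph on $n$ vertices. There is a matching $M$ of
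$G$, covering only vertices of even degree, with the following property.
If $H$ is obtained from $G$ by doubling any subset of $M$ and deleting
the rest of $M$, then
\[
 \pn(H)\le\ceil{n/2}.
\]
\end{theorem}
Gallai's conjecture is the same inequality with each edge of $M$ kept
once. We do not prove that case.

Earlier results restrict the graph, allow more paths, or relax the
decomposition. In the first direction, Lov\'asz~\cite{Lovasz} settled
graphs with at most one vertex of even degree. Pyber~\cite{Pyber},
Fan~\cite{Fan05}, and Botler and Sambinelli~\cite{BotlerSambinelli}
allowed the vertices of even degree to induce certain sparse graphs.
Blanch\'e, Bonamy, and Bonichon~\cite{BBB} proved the conjecture for
planar graphs, and Zhang, Liu, and Hong~\cite{ZhangLiuHong} extended
their theorem to $K_5$-minor-free graphs. In the second direction,
Dean and Kouider~\cite{DeanKouider} and Yan~\cite{Yan} proved
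$\pn(G)\le\floor{2n/3}$ for all graphs, improving a bound of
Donald~\cite{Donald}. Gir\~ao, Granet, K\"uhn, and Osthus~\cite{GGKO}
obtained $n/2+o(n)$ for graphs of linear minimum degree.

Our theorem belongs to the third direction, which keeps both the exact
bound and the class of all connected graphs. Lov\'asz~\cite{Lovasz}
reached the bound with paths and cycles, and Chung~\cite{Chung78} reached
it with trees; see~\cite{Trees} for recent bounds on the degrees of
these trees. Chung~\cite{Chung80} also conjectured that there is a path
cover of size at most $\ceil{n/2}$. Pyber~\cite{Pyber} found one of size
$n/2+O(n^{3/4})$, and Fan~\cite{Fan02} proved Chung's conjecture by edge
switchings. Fan's theorem bounds neither the number of paths through an
edge nor the number of repeated edges. Theorem~\ref{thm:main} bounds the
first by two and permits only one repeated edge at each vertex. We do
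not use Fan's theorem, so we also obtain a short new proof of it.

We first express Lov\'asz's construction as a bipartite matching problem
(Section~\ref{sec:adding}). In this form it tolerates one double edge at
each vertex, even when each vertex is the end of only one path. We next
choose a matching and a forest whose removal leaves at most one vertex
of even degree (Section~\ref{sec:choice}). Restoring a forest edge may
leave a vertex at which no path ends, and such vertices obstruct later
steps. The matching is chosen so that two of them can be adjacent only
along the forest. This lets us restore the whole forest without a new
path (Sections~\ref{sec:restore} and~\ref{sec:proof}).

\subsection{Notation}
Let $H$ be a multigraph. The number of edges between $x$ and $w$ is
$\mu_H(xw)$. For $S\subseteq V(H)\setminus\{x\}$, the multigraph $H+xS$
has one new edge $xw$ for each $w\in S$. We abbreviate $H+x\{w\}$ to
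$H+xw$. The indicator function of $S$ is $\chi_S$. No vertex is removed
when edges are deleted.

A decomposition may contain \emph{trivial} paths, each consisting of one
vertex, and these may be repeated. Both ends of a trivial path are at
its vertex. For a path decomposition $\D$, let $\D(v)$ be the number of
path ends at $v$. Then
\begin{equation}\label{eq:ends}
 \sum_{v\in V(H)}\D(v)=2|\D|.
\end{equation}
Trivial paths can be discarded at the end, so they do not affect $\pn(H)$.

We use two standard facts about a bipartite graph with sides $X$ and
$Y$; see~\cite{BondyMurty}. By the defect form of Hall's theorem, a
maximum matching misses exactly $\max_{A\subseteq X}(|A|-|N(A)|)$
vertices of $X$. Also, any matching can be enlarged along augmenting
paths to a maximum matching that still covers every vertex covered
before.

\section{Adding edges at a vertex}\label{sec:adding}

\subsection{The deficit}
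Let $\D$ be a path decomposition of a multigraph $H$. For $x\in V(H)$
and $S\subseteq V(H)\setminus\{x\}$, define the \emph{deficit}
\begin{equation}\label{eq:deficit}
 \df(x,S)=\sum_{w\ne x}\max\bigl\{0,\ \mu_H(xw)+2\chi_S(w)-\D(w)\bigr\},
\end{equation}
and put $\df(x)=\df(x,\varnothing)$. The deficit always refers to the
current multigraph and decomposition.

The next lemma is a multigraph version of the construction of
Lov\'asz~\cite{Lovasz}. For simple graphs, closely related statements
are due to Fan~\cite[Lemmas 3.4 and 3.6]{Fan05}.
\begin{lemma}\label{lem:hall}
Let $H,\D,x,S$ be as above. There is a set $S'\subseteq S$ with
\[
 |S\setminus S'|\le\floor{\df(x,S)/2}
\]
such that $H+xS'$ has a path decomposition $\D'$ satisfying
\begin{equation}\label{eq:move}
 \D'(x)=\D(x)+|S'|,\qquad \D'(w)=\D(w)-\chi_{S'}(w)\quad(w\ne x).
\end{equation}
In particular, $|\D'|=|\D|$.
\end{lemma}
\begin{proof}
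Delete $x$ from each path of $\D$ that contains it. Call the components
of the resulting paths, and the paths that avoid $x$, \emph{pieces}.
Each path gives at most two pieces, and a piece may be trivial. The
number of piece ends at a vertex $w\ne x$ is $\D(w)+\mu_H(xw)$.

Let $X$ be the set of edges of $H+xS$ incident with $x$, and let $Y$ be
the family of pieces. Join an edge $xw\in X$ to each piece that has an
end at $w$. In this bipartite graph, $\D$ defines a matching $N_0$: an
edge $xw$ of $H$ is matched to the piece of its own path that contains
$w$. Thus $N_0$ covers precisely the edges of $H$ at $x$ and the pieces
of the paths containing $x$.

Let $A\subseteq X$, and let $U$ consist of the ends other than $x$ of
the edges in $A$. Since a piece has two ends,
\[
 |A|\le\sum_{w\in U}\bigl(\mu_H(xw)+\chi_S(w)\bigr),\qquad
 |N(A)|\ge\frac12\sum_{w\in U}\bigl(\D(w)+\mu_H(xw)\bigr).
\]
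Hence $|A|-|N(A)|\le\df(x,S)/2$. Enlarge $N_0$ along augmenting paths to
a maximum matching $N_1$. It misses at most $\floor{\df(x,S)/2}$ elements
of $X$, and all of these are new edges. Let $S'$ be the set of $w\in S$
for which the new edge $xw$ is covered by $N_1$.

Extend each matched piece to $x$ along the edge matched to it. If $x$
was internal on a path of $\D$, then the two pieces of that path are
vertex-disjoint and both are matched. Join their extensions at $x$ to
form one path. If a nontrivial path of $\D$ ended at $x$, then its
single piece is matched and again gives a path ending at $x$. Exactly
$|S'|$ further pieces are matched. These are paths of $\D$ that avoided
$x$, and each now ends at $x$. Keep the unmatched pieces and the trivial
paths at $x$.

The resulting family $\D'$ decomposes $H+xS'$ and has $\D(x)+|S'|$ ends
at $x$. At $w\ne x$, exactly $\mu_H(xw)+\chi_{S'}(w)$ of the piece ends
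were extended. This proves~\eqref{eq:move}.
\end{proof}

\subsection{A single edge}
\begin{lemma}\label{lem:edge}
Let $\D$ be a path decomposition of a multigraph $H$, and let $x,w$ be
distinct vertices. Suppose that
\[
 \D(w)\ge\mu_H(xw)+1,\qquad
 \D(y)\ge\mu_H(xy)\quad\text{for all }y\notin\{x,w\}.
\]
Then $H+xw$ has a path decomposition with one more end at $x$, one fewer
end at $w$, and the same number of ends at every other vertex.
\end{lemma}
\begin{proof}
We have $\df(x,\{w\})\le1$, so $S'=\{w\}$ in Lemma~\ref{lem:hall}.
\end{proof}
We call this operation \emph{adding $xw$ towards $x$}. It yields the
following form of Lov\'asz's theorem~\cite{Lovasz}, whose proof we
include for completeness.

\begin{lemma}\label{lem:lovasz}
Let $B$ be a graph, and let $f(v)$ be a nonnegative integer with
$f(v)\equiv d_B(v)\pmod2$ for each vertex $v$. Suppose that $f$ vanishes
at no more than one nonisolated vertex. Then $B$ has a path
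decomposition $\D$ with $\D(v)=f(v)$ for all $v$.
\end{lemma}
\begin{proof}
Use induction on $|E(B)|$. If there are no edges, take $f(v)/2$ trivial
paths at each $v$. Otherwise choose a nonisolated vertex $w$ with $f(w)$
minimum, and let $x$ be a neighbor of $w$. Every nonisolated vertex
other than $w$ has a positive value.

Delete $xw$, increase $f(w)$ by one, and decrease $f(x)$ by one. The
parity condition still holds, and $x$ is the only nonisolated vertex
that can now have value zero. Take the decomposition of $B-xw$ given by
induction. It has an end at every vertex of $N_B(x)$. By
Lemma~\ref{lem:edge}, we can add $xw$ towards $x$, which restores the
original values of $f$.
\end{proof}

\subsection{A double edge}
Adding one edge moves a path end. Adding a parallel edge can move it
back. Li~\cite{Li} used a construction of Lov\'asz's type to cover every
edge twice, with two path ends at each vertex. When the double edges
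form a matching, one end at each vertex is enough.

\begin{lemma}\label{lem:double}
Let $\D$ be a path decomposition of a multigraph $H$ with $\D(y)\ge1$
for all $y$. Let $u,v$ be distinct nonadjacent vertices, neither of
which is incident with parallel edges. Then the multigraph obtained by
adding two edges $uv$ has a path decomposition $\D'$ with $\D'(y)=\D(y)$
for all $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:edge}, add the first edge towards $v$. There is now
one edge between $u$ and $v$, and there are at least two ends at $v$.
Every other neighbor of $u$ is joined to $u$ by one edge and still has
an end. So Lemma~\ref{lem:edge} allows us to add the second edge towards
$u$. The two changes in the numbers of ends cancel.
\end{proof}

\subsection{A star}
The next lemma adds at least half of a star towards its center and the
rest towards its leaves. For simple graphs, this device goes back to
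Pyber~\cite{Pyber} and Fan~\cite{Fan05}. We need to know that a star of
even size tolerates one further unit of deficit.

\begin{lemma}\label{lem:star}
Let $\D$ be a path decomposition of a multigraph $H$. Let $x\in V(H)$
and $L\subseteq V(H)\setminus\{x\}$ satisfy the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $L\cup\{x\}$ is independent in $H$, and no vertex of $L$
is incident with parallel edges.
\item We have $\D(y)\ge1$ whenever $y$ lies in $L$ or has a neighbor
in $L$.
\item Either $\df(x)=0$, or $\df(x)=1$ and $|L|$ is even.
\end{enumerate}
Then $H+xL$ has a path decomposition $\D'$ such that $|\D'|=|\D|$ and
$\D'(y)=\D(y)$ for $y\notin L\cup\{x\}$. Moreover, $\D'(x)\ge\D(x)$,
with strict inequality if $|L|$ is odd.
\end{lemma}
\begin{proof}
Put $h=|L|$. By (i) and (ii), each vertex of $L$ contributes at most one
to $\df(x,L)$. Thus $\df(x,L)\le h+\df(x)$. Lemma~\ref{lem:hall} adds
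all but $k$ edges of the star, where, by (iii),
\[
 k\le\floor{\frac{h+\df(x)}2}=\floor{\frac h2}.
\]
There are now $\D(x)+h-k\ge k$ ends at $x$.

Add each of the $k$ remaining edges $xa$ towards $a$. We check that
Lemma~\ref{lem:edge} applies. Before each addition there is an end at
$x$, and $x$ is not adjacent to $a$. Every current neighbor $y$ of $a$
lies outside $L\cup\{x\}$ and is joined to $a$ by one edge. The number
of ends at $y$ has not changed, so it is positive by (ii).

No step changes the number of paths. The final number of ends at $x$ is
$\D(x)+h-2k$. Here $h-2k$ is nonnegative and has the parity of $h$.
\end{proof}

\section{Choosing the matching and the forest}\label{sec:choice}
Suppose that the vertices of even degree in $G$ induce a graph with a
perfect matching $M$. Then all degrees of $G-M$ are odd, and
Theorem~\ref{thm:strong} follows from Lemmas~\ref{lem:lovasz}
and~\ref{lem:double}. In general a forest is needed to correct the
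parities, and this forest cannot simply be doubled. For example, let
$t\ge5$ be odd, and double the edges at a vertex of degree $t$ in
$K_{2,t}$. Only one degree remains even, but $t$ paths are needed to
cover the edges at that vertex. We therefore double only a matching and
restore each forest edge once.

For the rest of the paper, let $G$ be a connected graph on $n$ vertices.
Fix a root $r$. Order the vertices by nonincreasing distance from $r$,
and denote this order by $<$. For $v\ne r$, let $p(v)$ be the
\emph{last} neighbor of $v$ in the order. Thus
\begin{equation}\label{eq:parent}
 v<p(v),\qquad y\le p(v)\quad\text{for every }y\in N_G(v).
\end{equation}
Given sets $R,Z\subseteq V(G)\setminus\{r\}$, write
\[
 R_v=\{u\in R:p(u)=v\},\qquad Z_v=\{z\in Z:p(z)=v\},
\]
and let
\[
 F=\{vp(v):v\in R\cup Z\}.
\]
The edges of $F$ form a forest. During restoration, each vertex of $R$
will gain a spare path end before its edge to its parent is added. A
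vertex of $Z$ may lose its only end.

\begin{lemma}\label{lem:choice}
There are sets $R,Z$ and a matching $M$ of $G$ such that $R$, $Z$,
$V(M)$, and $\{r\}$ are pairwise disjoint and the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P:R} If $v\in R$, then $R_v\ne\varnothing$ or $|Z_v|$ is odd.
\item\label{P:even} If $v\in Z\cup V(M)$, then $R_v=\varnothing$, and
both $|Z_v|$ and $d_G(v)$ are even.
\item\label{P:Z} If $z,z'\in Z$ are adjacent in $G$ and $z<z'$, then
$p(z)=z'$.
\item\label{P:odd} The sets $F$ and $M$ are disjoint, and every vertex
other than $r$ has odd degree in $G-(F\cup M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $R$, $Z$, and $M$ empty. Scan the vertices $v\ne r$ in
increasing order. At $v$, use the current sets to compute
\[
 q(v)=d_G(v)-|R_v|-|Z_v|.
\]
If $q(v)$ is odd, do nothing. If it is even, apply the first rule below
whose condition holds.
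\begin{enumerate}[label=(\alph*)]
\item If $R_v\ne\varnothing$ or $|Z_v|$ is odd, add $v$ to $R$.
\item If $v$ has a neighbor $z\in Z$ with $p(z)\ne v$, choose one such
$z$, remove it from $Z$, and add $vz$ to $M$.
\item Otherwise add $v$ to $Z$.
\end{enumerate}
Before $v$ is scanned, it lies outside $R\cup Z\cup V(M)$. Hence $M$
remains a matching, and the four sets in the statement remain disjoint.

We claim that $R_v$ and $Z_v$ already have their final values when the
scan reaches $v$. By~\eqref{eq:parent}, every vertex with parent $v$ has
been scanned, so neither set can grow. No vertex ever leaves $R$. If
$z$ leaves $Z$ during the scan of $y$, then $y$ is a neighbor of $z$
other than $p(z)$, and so $y<p(z)$. Thus $z$ leaves before its parent is
reached. This proves the claim.

Property~\ref{P:R} now follows from rule (a). Every vertex
$v\in Z\cup V(M)$ was handled by rule (b) or (c) when it was scanned.
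Thus $q(v)$ is even and the condition in (a) fails. This
gives~\ref{P:even}.

Let $z<z'$ be adjacent vertices of the final set $Z$. A vertex can enter
$Z$ only during its own scan, so $z$ was in $Z$ when $z'$ was scanned.
Rule (c) was used at $z'$, so the condition in (b) failed. Hence
$p(z)=z'$, which proves~\ref{P:Z}.

Each edge of $F$ has an end in $R\cup Z$, and no edge of $M$ does.
Thus $F\cap M=\varnothing$. Let $v\ne r$. If $q(v)$ is odd, then
$v\notin R\cup Z\cup V(M)$, and its degree in $G-(F\cup M)$ is $q(v)$.
If $q(v)$ is even, then $v$ lies in exactly one of $R$, $Z$, and $V(M)$,
and this degree is $q(v)-1$. This proves~\ref{P:odd}.
\end{proof}

Fix $R,Z,M,F$ as in Lemma~\ref{lem:choice}.

\section{Restoring the forest}\label{sec:restore}
To \emph{treat} a vertex $v$ is to add the edges joining $v$ to
$R_v\cup Z_v$. Treating every vertex adds each edge of $F$ exactly once.

\subsection{The order of restoration}
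First treat the vertices outside $Z$ in increasing order. Then treat the
vertices of $Z$ in decreasing order. This has two consequences:
\begin{equation}\label{eq:order}
 \text{each $u\in R_v$ is treated before $v$, and each $z\in Z_v$ is
 treated after $v$.}
\end{equation}
Indeed, if $u\in R_v$, then $u<v$ and $u\notin Z$, while $v\notin Z$
by~\ref{P:even}. If $z\in Z_v$, then either $v\notin Z$, or both
vertices lie in $Z$ and $z<v$.

Call a vertex \emph{spent} if it lies in $Z$ and its parent has been
treated. The next lemma keeps spent vertices away from the edges that
are about to be added.

\begin{lemma}\label{lem:spent}
Just before a vertex $v$ is treated, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ has a spent neighbor $z$ in $G$, then $v\in Z$ and $z=p(v)$.
\item The set $Z_v$ is independent in $G$. No vertex of $Z_v$ is spent,
and none has a spent neighbor in $G$ other than possibly $v$.
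\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a spent neighbor of $v$. Since $p(z)$ has been treated,
$p(z)\ne v$. By~\eqref{eq:parent}, we have $v<p(z)$. If $v$ were outside
$Z$, every vertex treated so far would precede $v$ in the order $<$.
Hence $v\in Z$. By~\ref{P:Z}, one of $v,z$ is the parent of the other.
As $p(z)\ne v$, we obtain $z=p(v)$. This proves (i).

All vertices of $Z_v$ have parent $v$, so~\ref{P:Z} shows that no two
are adjacent. They are not spent, since $v$ has not been treated.
Suppose that $a\in Z_v$ has a spent neighbor $y\ne v$. Then $y\in Z$ and
$y\ne p(a)$, so $p(y)=a$ by~\ref{P:Z}. Thus $a$ has been treated before
$v$, contrary to~\eqref{eq:order}.
\end{proof}

\subsection{Keeping the number of paths}
\begin{proposition}\label{prop:restore}
Let $H$ be obtained from $G$ by doubling a subset of $M$ and deleting
the rest of $M$. Let $\D_0$ be a path decomposition of $H-F$ with
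$\D_0(y)\ge1$ for all $y$. Then $H$ has a path decomposition with
$|\D_0|$ paths.
\end{proposition}
\begin{proof}
Start from $H-F$ and treat the vertices in the order fixed above.
Between treatments, we maintain a decomposition $\D$ of the current
multigraph with $|\D|=|\D_0|$ and the following properties.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I:one} If $y$ is not spent, then $\D(y)\ge1$.
\item\label{I:two} If $u\in R$ has been treated and $p(u)$ has not, then
$\D(u)\ge2$.
\end{enumerate}
Both hold for $\D_0$. Let $v$ be the next vertex to be treated. It is
not yet adjacent to any vertex of $R_v\cup Z_v$.

We first bound the deficit at $v$. Parallel edges occur only between
vertices matched by $M$. If $v\notin Z$, then each neighbor of $v$ has
an end, by Lemma~\ref{lem:spent}(i) and~\ref{I:one}. Hence only a
partner of $v$ in $M$ can contribute to $\df(v)$, and it contributes at
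most one. If $v\in Z$, then $v$ is incident with no parallel edges. In
this case only $p(v)$ can contribute, again by at most one. Therefore
\begin{equation}\label{eq:small}
 \df(v)\le1,\qquad\text{and}\qquad
 \df(v)=0\ \text{ if }v\notin Z\cup V(M).
\end{equation}

\emph{Step 1: the edges to $R_v$.}
Suppose that $R_v\ne\varnothing$. By~\ref{P:even}, we have
$v\notin Z\cup V(M)$, so $\df(v)=0$. Each $u\in R_v$ has at least two
ends, by~\eqref{eq:order} and~\ref{I:two}. Thus $\df(v,R_v)=0$, and
Lemma~\ref{lem:hall} adds all the edges from $v$ to $R_v$. The vertex
$v$ gains $|R_v|$ ends. Each $u\in R_v$ loses one end and keeps at least
one. In particular, \ref{I:one} and~\eqref{eq:small} still hold.

\emph{Step 2: the edges to $Z_v$.}
We apply Lemma~\ref{lem:star} with $x=v$ and $L=Z_v$. Its condition (i)
follows from Lemma~\ref{lem:spent}(ii), since the edges from $v$ to
$Z_v$ are absent and $Z\cap V(M)=\varnothing$. Its condition (ii)
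follows from Lemma~\ref{lem:spent}(ii) and~\ref{I:one}. If $\df(v)\ne0$,
then~\eqref{eq:small} gives $\df(v)=1$ and $v\in Z\cup V(M)$. In that
case $|Z_v|$ is even by~\ref{P:even}, so condition (iii) also holds.
Hence all the edges from $v$ to $Z_v$ can be added without changing the
number of paths.

It remains to check the two properties after these steps. The numbers
of ends have changed only on $\{v\}\cup R_v\cup Z_v$. The number at $v$
has not decreased, each vertex of $R_v$ still has an end, and the
vertices of $Z_v$ are now spent. This gives~\ref{I:one}.

Property~\ref{I:two} no longer concerns the vertices of $R_v$, so we
need only check it at $v$. Suppose that $v\in R$. Then $v$ is not spent
and had an end before its treatment. By~\ref{P:R}, either
$R_v\ne\varnothing$ or $|Z_v|$ is odd. Thus $v$ gained an end in Step 1
or Step 2, and now has at least two.

When all vertices have been treated, the current multigraph is $H$.
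\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $M$ and $F$ from Lemma~\ref{lem:choice}. By~\ref{P:even}, every
vertex covered by $M$ has even degree in $G$. Let $M'\subseteq M$, and
obtain $H$ from $G$ by doubling $M'$ and deleting $M\setminus M'$.

Put $B=G-(F\cup M)$. By~\ref{P:odd}, every vertex other than $r$ has odd
degree in $B$. Set $f(v)=1$ for $v\ne r$, and choose $f(r)\in\{1,2\}$
with the parity of $d_B(r)$. Lemma~\ref{lem:lovasz} gives a path
decomposition of $B$ with $f(v)$ ends at each $v$. It has $n$ or $n+1$
ends in total. By~\eqref{eq:ends}, it consists of $\ceil{n/2}$ paths.

Add two copies of each edge of $M'$, one pair at a time.
Lemma~\ref{lem:double} applies to each pair, since $M'$ is a matching
and the numbers of ends are unchanged after each application. We obtain
a decomposition of $H-F$ into $\ceil{n/2}$ paths with an end at every
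vertex. Proposition~\ref{prop:restore} now gives
\[
 \pn(H)\le\ceil{n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Double every edge of the matching $M$ in Theorem~\ref{thm:strong}, and
decompose the resulting multigraph into at most $\ceil{n/2}$ paths. No
path contains two parallel edges. Identifying the two copies of each
doubled edge therefore gives a family of paths in $G$. Each edge of $M$
lies in two members of the family, and each other edge lies in one.
\end{proof}

\begin{corollary}\label{cor:length}
Let $G$ be a connected graph with $n$ vertices and $m$ edges. Let $\nu$
be the size of a largest matching in the subgraph induced by the
vertices of even degree. In polynomial time one can find
\begin{enumerate}[label=\textup{(\roman*)}]
\item a path cover of $G$ with at most $\ceil{n/2}$ paths and total
length at most $m+\nu\le m+\floor{n/2}$;
\item at most $\ceil{n/2}$ edge-disjoint paths whose union contains
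every edge of $G$ outside a matching of size at most $\nu$.
\end{enumerate}
\end{corollary}
\begin{proof}
The matching in Theorem~\ref{thm:strong} satisfies $|M|\le\nu$. Double
all of its edges for (i), and delete all of them for (ii). The sets $M$
and $F$ are found in one scan of the vertices. The rest of the
construction makes $O(m+n)$ calls to Lemma~\ref{lem:hall}, and each call
computes a maximum matching in a bipartite graph of polynomial size.
\end{proof}

\end{document}
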